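\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\wn}{\widehat{\mathfrak{n}}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\wI}{\widehat{I}}
\newcommand{\Dre}{\widehat{\Delta}^{+,\mathrm{re}}}
\newcommand{\Dimx}{\widehat{\Delta}^{+,\mathrm{imx}}}
\newcommand{\Dext}{\widehat{\Delta}^{+,\mathrm{ext}}}
\newcommand{\bb}{\mathsf{b}}
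\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\chain}{ch}

\begin{document}

\title[Affine standard Lyndon words via orthogonalization]
{Convexity of affine standard Lyndon words via orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the convexity and monotonicity theorems of Elkins and Tsymbaliuk for affine standard
Lyndon words, for all untwisted types and all orders on the alphabet. Both follow from one property of the
Gram--Schmidt orthogonalization of the Lyndon basis: the bracket of two basis vectors involves only words
lying strictly between the two given words. This property holds in every symmetrizable Kac--Moody algebra.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Summary}
\

Lalonde and Ram~\cite{LR} attached to any Lie algebra with a finite ordered set of generators a basis
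$\{\bb[\ell]\}$ indexed by standard Lyndon words. For the positive part of a simple Lie algebra, these words
correspond bijectively to the positive roots, and so they order the roots lexicographically. By the work of
Rosso~\cite{R} and Leclerc~\cite{L}, this order is convex:
\begin{equation}\label{eq:intro-convex}
  \alpha<\alpha+\beta<\beta \qquad \text{whenever } \alpha<\beta \text{ and } \alpha+\beta \text{ is a root}.
\end{equation}

Avdieiev and Tsymbaliuk~\cite{AT} took up the untwisted affine case, where an imaginary root carries several
words. In type $A$, they computed all the words and deduced~\eqref{eq:intro-convex} for triples of real roots,
together with the monotonicity of the chains $\alpha,\alpha+\delta,\alpha+2\delta,\ldots$.
Elkins and Tsymbaliuk~\cite{ET1} then proved, in all types, a convexity theorem that also covers imaginary
roots, and a criterion for the direction of each chain. Their periodicity results~\cite{ET2} rest on these
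two theorems.

The proof in~\cite{ET1}, which is the only one we know of, takes up Sections~3--5 of that paper. It uses the
generalized Leclerc algorithm, a comparison of the brackets arising from different factorizations of a word,
and a joint induction for convexity and monotonicity. The induction splits into cases according to which of
several roots are imaginary.

This note replaces that argument by a single application of the Jacobi identity. The idea is to change the
basis. We apply the Gram--Schmidt process to the vectors $\bb[\ell]$, from larger words to smaller ones, using
the contravariant Hermitian form. The resulting vectors $E_\ell$ satisfy
\begin{equation}\label{eq:intro-key}
  [E_u,E_v]\in \spn\{E_w \mid u<w<v\} \qquad \text{for all standard Lyndon words } u<v,
\end{equation}
see Theorem~\ref{thm:key}. Real and imaginary roots enter this statement on the same footing. Convexity
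(Theorem~\ref{thm:convexity}) and monotonicity (Proposition~\ref{prop:monotonicity}), exactly as stated
in~\cite{ET1}, are then read off by noting which vectors $E_w$ occur in a given bracket. The proofs assume
only textbook facts on Lyndon words and simple Lie algebras, recalled in Section~\ref{sec:setup}.

\subsection{Outline}
\

\begin{itemize}[leftmargin=0.5cm]
\item Section~\ref{sec:setup} fixes the notation and lists the classical facts that we use.
\item Section~\ref{sec:factor} contains two short lemmas on Lyndon words.
\item In Section~\ref{sec:orth}, we construct the orthogonal basis and prove~\eqref{eq:intro-key}.
\item In Section~\ref{sec:main}, we deduce convexity and monotonicity.
\end{itemize}

\subsection{Acknowledgement of sources}
\

The statements of Theorem~\ref{thm:convexity} and Proposition~\ref{prop:monotonicity}, and the definitions
they involve, are due to~\cite{ET1}. So is the idea of comparing shorter words with the longest Lyndon prefix:
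Lemma~\ref{lem:prefix}(b) is a form of~\cite[Lemma 4.2]{ET1}, which we reprove using an observation of
Duval~\cite{D}. Lemma~\ref{lem:O} is a version of~\cite[Lemmas 4.15, 4.17]{ET1}. Our identity~\eqref{eq:jacobi}
takes the place of the argument with four roots $\alpha+\beta=\alpha'+\beta'$ due to Negu\c{t} and
Tsymbaliuk~\cite[Proposition 2.34]{NT}, which is adapted in~\cite{ET1}.

The shape of~\eqref{eq:intro-key} is that of the Levendorskii--Soibelman relations~\cite{LS}. A link between
Lyndon bases, convexity and orthogonality is known for Nichols algebras with finite root systems. There,
Angiono~\cite{A} uses coideal subalgebras to prove convexity, and then deduces that the PBW basis is orthogonal.
Here we impose orthogonality and deduce convexity.


\section{Setup and Notations}\label{sec:setup}

This section collects the background material. The notation agrees with~\cite{ET1}.

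\subsection{Lyndon words}
\

Fix a finite totally ordered alphabet $\wI$. Words are ordered lexicographically, a word being smaller than its
proper extensions, and $|w|$ denotes the length of $w$. A nonempty word is \textbf{Lyndon} if it is smaller than
each of its nonempty proper suffixes. We write $\LL$ for the set of Lyndon words.

\begin{proposition}[{\cite[\S5.1]{Lo}}]\label{prop:classical}
\

\noindent
(a) If $u<v$ are Lyndon, then $uv$ is Lyndon and $uv<vu$.

\noindent
(b) Every nonempty word is a product $\ell_1\cdots\ell_m$ of Lyndon words $\ell_1\geq\dots\geq\ell_m$.

\noindent
(c) If $\ell\in\LL$, $|\ell|>1$, and $\ell=\ell^l\ell^r$ with $\ell^r$ the longest proper Lyndon suffix,
then $\ell^l\in\LL$.
\end{proposition}

\subsection{Bracketing and standard Lyndon words}
\

Let $\fa$ be a complex Lie algebra generated by $\{e_i\}_{i\in\wI}$ and graded by $\deg e_i=\alpha_i$, where the
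$\alpha_i$ are linearly independent. Set $\deg(i_1\dots i_n)=\alpha_{i_1}+\dots+\alpha_{i_n}$. The
\textbf{bracketing} of Lyndon words is defined by $\bb[i]=e_i$ and $\bb[\ell]=[\bb[\ell^l],\bb[\ell^r]]$.

\begin{theorem}[{\cite[\S5.3]{Lo}}]\label{thm:free}
If $\fa$ is free, then $\{\bb[\ell]\}_{\ell\in\LL}$ is a basis of $\fa$. In the free associative algebra,
$\bb[\ell]$ equals $\ell$ plus a linear combination of larger words of the same degree.
\end{theorem}

For general $\fa$ and any word $w$, consider the graded subspaces
\[
  F_{\geq w}=\spn\{\bb[\ell]\mid \ell\in\LL,\ \ell\geq w\},\qquad
  F_{>w}=\spn\{\bb[\ell]\mid \ell\in\LL,\ \ell>w\}.
\]
A word $\ell\in\LL$ is \textbf{standard Lyndon} if $\bb[\ell]\notin F_{>\ell}$, and $\SL$ denotes the set of such
words. Each degree contains finitely many words. Hence $\{\bb[\ell]\}_{\ell\in\SL}$ is a basis of $\fa$, and the
spaces $F_{\geq w}$ and $F_{>w}$ do not change if $\LL$ is replaced by $\SL$, cf.~\cite{LR}.

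\subsection{Affine Lie algebras}\label{ssec:affine}
\

Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be a complex simple Lie algebra with root system $\Delta$, simple roots
$\{\alpha_i\}_{i\in I}$ and highest root $\theta$. Put $\wI=I\sqcup\{0\}$, with an arbitrary total order. The loop
algebra $\fg[t,t^{-1}]$ is graded by $\deg(\fg_{\bar\alpha}t^k)=\bar\alpha+k\delta$ and $\deg(\fh t^k)=k\delta$,
and we set $\alpha_0=\delta-\theta$. The positive part of the untwisted affine algebra of $\fg$ is
\[
  \wn^+=\fn^+\oplus t\fg[t]\subset\fg[t,t^{-1}],
\]
with generators $e_i\in\fg_{\alpha_i}$ for $i\in I$ and $e_0\in\fg_{-\theta}t$, see~\cite[Chapter 7]{K}. Its
degrees are the imaginary roots $k\delta$ with $k\geq1$, and the positive real roots, which form the set $\Dre$.
For a real root $\alpha$, we write $\bar\alpha\in\Delta$ for its class modulo $\delta$. The height of a root
$\alpha$ is denoted by $|\alpha|$.

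Let $\tau$ be the conjugation of $\fg$ with respect to the standard compact real form, so that $\tau(\fh)=\fh$
and $\tau(\fg_{\bar\alpha})=\fg_{-\bar\alpha}$. If $\kappa$ is the Killing form, then $-\kappa(x,\tau y)$ is a
positive definite Hermitian form on $\fg$, see~\cite[\S VI.1--2]{Kn}. For $x,y\in\fg$, set
\[
  (xt^k)^*=-\tau(x)t^{-k},\qquad \langle xt^k,yt^m\rangle=-\delta_{k,m}\,\kappa(x,\tau y).
\]
Then $*$ is an antilinear involution of $\fg[t,t^{-1}]$ that negates degrees, and
\[
  \fg[t,t^{-1}]=(\wn^+)^*\oplus\fh\oplus\wn^+.
\]
The Hermitian form $\langle\cdot,\cdot\rangle$ is positive definite, and different degrees are orthogonal.
Since $\tau$ preserves brackets and $\kappa$ is symmetric and invariant, we have
\begin{equation}\label{eq:adjoint}
  [x,y]^*=[y^*,x^*],\qquad \langle x^*,y^*\rangle=\langle y,x\rangle,\qquad
  \langle [x,y],z\rangle=\langle y,[x^*,z]\rangle
\end{equation}
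for all $x,y,z\in\fg[t,t^{-1}]$.

\subsection{Affine standard Lyndon words}
\

From now on, $\fa=\wn^+$. Counting dimensions, there is one standard Lyndon word $\SL(\alpha)$ of each degree
$\alpha\in\Dre$, and there are $|I|$ such words $\SL_1(k\delta)>\dots>\SL_{|I|}(k\delta)$ of degree $k\delta$. Set
\[
  \Dimx=\{(k\delta,i)\mid k\geq1,\ 1\leq i\leq|I|\},\qquad \Dext=\Dre\sqcup\Dimx,
\]
and $\SL((k\delta,i))=\SL_i(k\delta)$. We order $\Dext$ by comparing the corresponding words. The word
\emph{between} always means strictly between.


\section{Properties of factorizations}\label{sec:factor}

Two facts about Lyndon words will be needed. The first one is classical.

\begin{lemma}\label{lem:triangular}
For Lyndon words $u<v$, we have $[\bb[u],\bb[v]]\in\bb[uv]+F_{>uv}$. Consequently,
$[F_{\geq u},F_{\geq u}]\subset F_{>u}$.
\end{lemma}

\begin{proof}
It suffices to treat the free Lie algebra. By Theorem~\ref{thm:free} and the inequality $uv<vu$, the Lie
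polynomial $P=[\bb[u],\bb[v]]-\bb[uv]$ involves only words larger than $uv$. If $P\neq0$, let $\ell$ be the
smallest Lyndon word such that $\bb[\ell]$ occurs in $P$. By Theorem~\ref{thm:free} again, the word $\ell$ itself
occurs in $P$, so $\ell>uv$. This proves the first claim. The second follows, because $u\leq r<s$ implies $rs>u$.
\end{proof}

\begin{lemma}\label{lem:prefix}
Let $w\in\LL$ with $|w|>1$, and write $w=pq$, where $p$ is the longest proper Lyndon prefix of $w$. Then:

\noindent
(a) $q$ is Lyndon and $p<q$;

\noindent
(b) every Lyndon word $v$ with $v<w$ and $|v|<|w|$ satisfies $v\leq p$.
\end{lemma}

\begin{proof}
(a) Write $q=q_1\cdots q_m$ with Lyndon words $q_1\geq\dots\geq q_m$. Then $p<w<q_m\leq q_1$, so $pq_1$ is a
Lyndon prefix of $w$. The choice of $p$ forces $q=q_1$.

(b) If $v$ is a prefix of $w$, then it is a prefix of $p$ and we are done. Otherwise, $v=ziv'$ and $w=zjw'$ for
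some letters $i<j$ and possibly empty words $z,v',w'$. We claim that $zj$ is Lyndon. A nonempty proper suffix of
$zj$ has the form $sj$, where $s$ is a suffix of $z$ with $0\leq|s|<|z|$. Let $r$ be the prefix of $z$ of length
$|s|+1$. As $v$ is Lyndon, we have $v<siv'$, and therefore $r\leq si<sj$. Since $r$ and $sj$ have equal length,
this gives $zj<sj$, as claimed. Now $|zj|\leq|v|<|w|$, so $zj$ is a proper Lyndon prefix of $w$.
Hence $v<zj\leq p$.
\end{proof}


\section{The orthogonal basis}\label{sec:orth}

In this section, we prove~\eqref{eq:intro-key}.

\begin{definition}\label{def:E}
For $\ell\in\SL$, let $E_\ell$ be the unique vector of degree $\deg\ell$ that lies in $\bb[\ell]+F_{>\ell}$ and is
orthogonal to $F_{>\ell}$.
\end{definition}

This is the Gram--Schmidt process, carried out in each root space. Thus $\{E_\ell\}_{\ell\in\SL}$ is an orthogonal
basis of $\wn^+$, and
\[
  F_{\geq w}=\spn\{E_\ell\mid\ell\geq w\},\qquad F_{>w}=\spn\{E_\ell\mid\ell>w\}.
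\]
We say that $E_\ell$ (resp.\ $E_\ell^*$) \emph{occurs} in a vector if it is not orthogonal to that vector.

\begin{theorem}\label{thm:key}
Let $u,v,w\in\SL$. If $E_w$ occurs in $[E_u,E_v]$, then $w$ lies between $u$ and $v$.
\end{theorem}

\begin{proof}
We use induction on $n=|w|=|u|+|v|$, the case $n=1$ being vacuous. We may assume that $u<v$.
Lemma~\ref{lem:triangular} gives $[E_u,E_v]\in F_{>u}$, so $u<w$. It remains to prove $w<v$, and for this we may
take $w$ to be the largest word such that $E_w$ occurs in $[E_u,E_v]$.

Suppose that $w\geq v$. Then $w>v$, since $|v|<|w|$. Factor $w=pq$ as in Lemma~\ref{lem:prefix}, so that
\[
  u<v\leq p<q,
\]
and put $x=\bb[p]$, $y=\bb[q]$. We have $[x,y]\in E_w+F_{>w}$ by Lemma~\ref{lem:triangular}, while $[E_u,E_v]$ is
orthogonal to $F_{>w}$ by the choice of $w$. Therefore
\begin{equation}\label{eq:nonzero}
  \langle[E_u,E_v],[x,y]\rangle=\langle[E_u,E_v],E_w\rangle\neq0.
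\end{equation}

Consider the subspace
\[
  N=\spn\{E_\ell\mid\ell>p\}\oplus\spn\{E_\ell^*\mid\ell<p\}.
\]
It is orthogonal to both $N^*$ and $\fh$. We claim that, for $r,s\in\SL$ of length less than $n$,
\begin{equation}\label{eq:mixed}
  [E_r^*,E_s]\in N\qquad\text{if } r\leq p\leq s \text{ and } r\neq s.
\end{equation}
If $\deg r=\deg s$, then this degree is imaginary, and the bracket vanishes because $\fh[t,t^{-1}]$ is abelian.
Otherwise, the bracket has nonzero degree, so it is a linear combination of vectors $E_\ell$ and $E_\ell^*$.
\begin{itemize}[leftmargin=0.5cm]
\item If $E_\ell$ occurs in $[E_r^*,E_s]$, then $E_s$ occurs in $[E_r,E_\ell]$ by~\eqref{eq:adjoint}. By the
induction hypothesis, $s$ lies between $r$ and $\ell$. As $r<s$, we get $\ell>s\geq p$.
\item If $E_\ell^*$ occurs in $[E_r^*,E_s]$, then $E_\ell$ occurs in $[E_r^*,E_s]^*=[E_s^*,E_r]$, so $E_r$ occurs in
$[E_s,E_\ell]$. By the induction hypothesis, $r$ lies between $s$ and $\ell$. As $r<s$, we get $\ell<r\leq p$.
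\end{itemize}
This proves~\eqref{eq:mixed}. In the excluded case $r=s$, the bracket has degree $0$ and lies in~$\fh$.

Both $x$ and $y$ are linear combinations of vectors $E_s$ with $s\geq p$ and $|s|<n$. Apply~\eqref{eq:mixed} first
with $r=u<p$, and then with $r=v\leq p$ followed by $*$. We obtain
\[
  [E_u^*,x],\ [E_u^*,y]\in N,\qquad [x^*,E_v],\ [y^*,E_v]\in N^*+\fh.
\]
Now~\eqref{eq:adjoint} and the Jacobi identity give
\begin{equation}\label{eq:jacobi}
\begin{split}
  \langle[E_u,E_v],[x,y]\rangle
  &=\big\langle E_v,\ [x,[E_u^*,y]]-[y,[E_u^*,x]]\big\rangle\\
  &=\big\langle[x^*,E_v],[E_u^*,y]\big\rangle-\big\langle[y^*,E_v],[E_u^*,x]\big\rangle=0,
\end{split}
\end{equation}
which contradicts~\eqref{eq:nonzero}.
\end{proof}

The next example shows that the original basis does not have this property.

\begin{example}
Take type $A_2^{(1)}$ with the order $0<1<2$, and let $h_1,h_2$ be the simple coroots. The words of degree $\delta$
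are $021>012$. Up to nonzero scalars,
\[
  \bb[021]=E_{021}=h_1t,\qquad \bb[012]=(h_1+h_2)t,\qquad E_{012}=(h_1+2h_2)t.
\]
Since $\bb[02]=E_{02}$ spans $\fg_{-\alpha_1}t$, the bracket $[\bb[012],\bb[02]]$ is a nonzero multiple of
$\bb[02021]$, although $02021$ is larger than both $012$ and $02$. In contrast, $[E_{012},E_{02}]=0$.
\end{example}

\begin{remark}
Theorem~\ref{thm:key} holds for the positive part of any symmetrizable Kac--Moody algebra. Take
$x^*=-\omega_0(x)$ and $\langle x,y\rangle=(x|y^*)$, where $\omega_0$ is the compact involution and $(\cdot|\cdot)$
is the standard invariant form. Then~\eqref{eq:adjoint} holds, different degrees are orthogonal, and the form is
positive definite on each root space by~\cite[Theorem 11.7]{K}. Positivity on the Cartan subalgebra was not used
above. The only other input was the vanishing of $[E_r^*,E_s]$ for distinct $r,s$ of equal degree. It follows from
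their orthogonality and~\cite[Theorem 2.2]{K}, by which root vectors $x,y$ of opposite degrees commute
if $(x|y)=0$.
\end{remark}


\section{Convexity and Monotonicity}\label{sec:main}

We now state the two theorems of~\cite{ET1} and derive them from Theorem~\ref{thm:key}.

\subsection{Statement of convexity}
\

For $\alpha\in\Dre$, let $\alpha'$ be the positive root with $\alpha'\equiv\alpha\pmod\delta$ and
$|\alpha'|<|\delta|$. The \textbf{chain} of $\alpha$ is the sequence
$\chain(\alpha)=(\alpha',\alpha'+\delta,\alpha'+2\delta,\ldots)$. For $k\geq1$ and $0\leq i\leq|I|$, put
\[
  \cS_i^k=\spn\{\bb[\SL_j(k\delta)]\mid 1\leq j\leq i\}\subset\fh t^k.
\]

\begin{definition}[{\cite[Definitions 4.11, 4.13, 4.14]{ET1}}]\label{def:O}
For $\alpha\in\Dre$ and $k\geq1$, let $O_k(\alpha)$ consist of all $(k\delta,i)\in\Dimx$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $[\bb[\SL(\alpha')],\bb[\SL(k\delta-\alpha')]]\notin\cS_{i-1}^k$;
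\item $[\bb[\SL(\alpha')],\bb[\SL_j(k\delta)]]\neq0$ for some $j\leq i$.
\end{enumerate}
Set $O(\alpha)=\bigcup_{k\geq1}O_k(\alpha)$, $M_k(\alpha)=\max O_k(\alpha)$ and $m_k(\alpha)=\min O_k(\alpha)$.
For $\mu\in\Dimx$, set $C(\mu)=\{\alpha\in\Dre\mid\mu\in O(\alpha)\}$.
\end{definition}

The set $O_k(\alpha)$ depends only on $k$ and $\chain(\alpha)$. It is nonempty by Lemma~\ref{lem:O} below.

\begin{definition}[{\cite[Definition 5.2]{ET1}}]\label{def:LR}
For $\mu\in\Dre$, the sets $\cL_\mu$ and $\cR_\mu$ are formed by the following rules, in which $k$ runs over the
positive integers with $|k\delta|<|\mu|$:
\begin{enumerate}
\item if $\mu=\beta+\gamma$ with $\beta<\gamma$ in $\Dre$, then $\beta\in\cL_\mu$ and $\gamma\in\cR_\mu$;
\item if $M_k(\mu)<\mu-k\delta$, then $O_k(\mu)\subset\cL_\mu$ and $\mu-k\delta\in\cR_\mu$;
\item if $M_k(\mu)>\mu-k\delta$, then $\mu-k\delta\in\cL_\mu$ and $O_k(\mu)\subset\cR_\mu$.
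\end{enumerate}
For $\mu=(k\delta,i)\in\Dimx$, set
\[
  \cL_\mu=\{\beta\in C(\mu)\mid |\beta|<|k\delta|,\ \beta<k\delta-\beta\},\qquad
  \cR_\mu=\{k\delta-\beta\mid\beta\in\cL_\mu\}.
\]
\end{definition}

The following statement combines~\cite[Theorem 5.4]{ET1} with its reformulation in~\cite[Remark 5.8]{ET1}.

\begin{theorem}[Convexity]\label{thm:convexity}
Let $\alpha,\beta\in\Dre$ and $k\geq1$.

\noindent
(a) If $\alpha<\beta$ and $\alpha+\beta\in\Dre$, then $\alpha<\alpha+\beta<\beta$.

\noindent
(b) For every $\gamma\in O_k(\alpha)$, the root $\alpha+k\delta$ lies between $\alpha$ and $\gamma$.

\noindent
(c) If $\alpha<\beta$ and $\alpha+\beta=k\delta$, then $\alpha<\gamma<\beta$ for every $\gamma\in O_k(\alpha)$.

\noindent
(d) For every $\mu\in\Dext$, all elements of $\cL_\mu$ are smaller than $\mu$, and all elements of $\cR_\mu$ are
larger than $\mu$.
\end{theorem}

\subsection{Proof of convexity}
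\

For $\mu\in\Dext$, abbreviate $E_\mu=E_{\SL(\mu)}$, and write $E_{(k\delta,j)}=H_{k,j}t^k$. For each $k$, the
vectors $H_{k,j}$ form an orthogonal basis of $\fh$, and
\[
  \cS_i^k=\spn\{H_{k,j}t^k\mid j\leq i\}.
\]
Given $\alpha\in\Dre$, consider the nonempty set
\[
  J_k(\alpha)=\{j\mid\bar\alpha(H_{k,j})\neq0\}.
\]

\begin{lemma}\label{lem:O}
(a) If $\alpha,\beta\in\Dre$ and $\alpha+\beta=k\delta$, then $E_{(k\delta,j)}$ occurs in $[E_\alpha,E_\beta]$ if and
only if $j\in J_k(\alpha)$.

\noindent
(b) For every $\alpha\in\Dre$, we have $O_k(\alpha)=\{(k\delta,i)\mid\min J_k(\alpha)\leq i\leq\max J_k(\alpha)\}$.
In particular, $M_k(\alpha)$ and $m_k(\alpha)$ have the form $(k\delta,j)$ with $j\in J_k(\alpha)$.
\end{lemma}

\begin{proof}
(a) Pick $0\neq e\in\fg_{\bar\alpha}$. The bracket is a nonzero multiple of $[e,e^*]t^k$, and for $H\in\fh$ we have
$\langle H,[e,e^*]\rangle=\langle[e^*,H],e^*\rangle=\bar\alpha(H)\langle e^*,e^*\rangle$.

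(b) In real degrees, $E_\ell=\bb[\ell]$. Thus part (a), applied to $\alpha'$ and $k\delta-\alpha'$, shows that
condition~(i) of Definition~\ref{def:O} means $\max J_k(\alpha)\geq i$. Condition~(ii) says that $\bar\alpha$ does
not vanish on $\cS_i^kt^{-k}$, that is, $\min J_k(\alpha)\leq i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convexity}]
(a) Since $[\fg_{\bar\alpha},\fg_{\bar\beta}]=\fg_{\bar\alpha+\bar\beta}$, the vector $E_{\alpha+\beta}$ occurs in
$[E_\alpha,E_\beta]$. Apply Theorem~\ref{thm:key}.

(b) For $j\in J_k(\alpha)$, the bracket $[E_{(k\delta,j)},E_\alpha]=\bar\alpha(H_{k,j})E_\alpha t^k$ is a nonzero
multiple of $E_{\alpha+k\delta}$. By Theorem~\ref{thm:key} and Lemma~\ref{lem:O}(b), the root $\alpha+k\delta$ lies
between $\alpha$ and $m_k(\alpha)$, and also between $\alpha$ and $M_k(\alpha)$. Hence
\[
  \alpha<\alpha+k\delta<m_k(\alpha)\leq\gamma\qquad\text{or}\qquad
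  \gamma\leq M_k(\alpha)<\alpha+k\delta<\alpha.
\]

(c) By Lemma~\ref{lem:O}, both $E_{m_k(\alpha)}$ and $E_{M_k(\alpha)}$ occur in $[E_\alpha,E_\beta]$. So
Theorem~\ref{thm:key} gives $\alpha<m_k(\alpha)\leq\gamma\leq M_k(\alpha)<\beta$.

(d) For $\mu\in\Dimx$, this is part (c) with $\gamma=\mu$. For $\mu\in\Dre$, rule~(1) of Definition~\ref{def:LR} is
covered by part (a). For the other two rules, apply part (b) to $\alpha=\mu-k\delta$, noting that
$O_k(\alpha)=O_k(\mu)$. It says that $\mu$ lies between $\mu-k\delta$ and each $\gamma\in O_k(\mu)$, including
$\gamma=M_k(\mu)$. Therefore $\gamma<\mu<\mu-k\delta$ for all such $\gamma$ under rule~(2), and
$\mu-k\delta<\mu<\gamma$ for all such $\gamma$ under rule~(3).
\end{proof}

\subsection{Monotonicity}
\

We finish with the second theorem, which is~\cite[Proposition 5.21]{ET1}.

\begin{proposition}[Monotonicity]\label{prop:monotonicity}
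For every $\alpha\in\Dre$, the chain $\chain(\alpha)$ is strictly monotone, and the following are equivalent:
\begin{enumerate}
\item $\chain(\alpha)$ increases (resp.\ decreases);
\item $\alpha<M_1(\alpha)$ (resp.\ $\alpha>M_1(\alpha)$);
\item $\alpha<\gamma$ (resp.\ $\alpha>\gamma$) for every $\gamma\in O(\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $M=M_1(\alpha)$. For each term $\beta$ of $\chain(\alpha)$, we have $M_1(\beta)=M$, so $\beta+\delta$ lies
between $\beta$ and $M$ by Theorem~\ref{thm:convexity}(b). Hence the chain either increases and stays below $M$, or
decreases and stays above $M$. This proves the monotonicity and the equivalence of (1) and (2).

If the chain increases, then $\alpha<\alpha+k\delta$ for all $k\geq1$, and Theorem~\ref{thm:convexity}(b) gives
$\alpha<\gamma$ for every $\gamma\in O_k(\alpha)$. The decreasing case is symmetric, so (1) implies~(3). Finally,
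(3) implies (2) because $M\in O(\alpha)$.
\end{proof}


\end{document}
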